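\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\udiv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\bar\rho}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\E}{\mathbb E}

\title{Optimal propagation of chaos for stochastic systems\\ with $H^{-1}$ kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $N$ interacting Brownian particles with independent initial positions, we
prove that the relative entropy of $k$ particles with respect to the tensorized
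mean field limit is $O(k^2/N^2)$, for all $k\le N$ and any positive diffusion.
The kernel and its divergence need only lie in $\dot H^{-1}$, with a one-sided
bound on the divergence. This improves both the rate and the class of kernels
in the $\dot W^{-1,\infty}$ theorem of Jabin and Wang, and gives the sharp rate
for the 2d vortex model at every viscosity. For divergence-free kernels the
estimate is uniform in time. The rate is attained, and propagation of chaos can
fail for a divergence-free kernel lying in $\dot W^{-1,p}$ for every $p<2$.
\end{abstract}

\section{Introduction}
\subsection{Motivation}

Let $N\ge2$ identical particles move on the torus $\Pi^d=\mathbb R^d/\mathbb Z^d$
according to
\begin{equation}\label{sde}
\ud X_i=F(X_i)\ud t+\frac1N\sum_{j\ne i}K(X_i-X_j)\ud t+\sqrt{2\sigma_N}\ud W^i_t ,
\end{equation}
with independent Brownian motions $W^i$. When $N\to\infty$ and
$\sigma_N\to\sigma>0$, any fixed number of particles should become independent,
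with a common law solving
\begin{equation}\label{mf}
\partial_t\br+\udiv\big(\br\,(F+K\star\br)\big)=\sigma\Delta\br .
\end{equation}
Jabin and Wang \cite{JW} proved this with a rate when $K$ and $\udiv K$ belong
to $\dot W^{-1,\infty}$, a class containing the Biot--Savart law. For
independent initial positions they bound the relative entropy of $k$ particles
by $Ck/N$.

Their theorem raises two questions. The first is the rate. Lacker \cite{La}
discovered that for bounded or Lipschitz kernels the true order is $k^2/N^2$.
S.~Wang \cite{Wa} extended this to $\dot W^{-1,\infty}$ kernels whose singular
part is small compared with the diffusion, and left open whether smallness is
needed. The second question is how singular $K$ may be. We show the following.
\begin{itemize}
\item The order $k^2/N^2$ holds with no smallness assumption on the kernels of
\cite{JW}, and $\dot W^{-1,\infty}$ can be replaced by $\dot W^{-1,2}$ under a
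one-sided condition on $\udiv K$ (Theorem \ref{main}).
\item For divergence-free kernels the bound is uniform in time (Theorem
\ref{unif}).
\item Neither the rate nor the exponent $2$ can be improved (Theorem
\ref{sharp}).
\end{itemize}

The proof rests on two estimates, Theorems \ref{local} and \ref{renyi}.
Section \ref{s:main} derives Theorems \ref{main} and \ref{unif} from them.
Section \ref{s:dual} studies a hierarchy for the backward Kolmogorov equation
and is the core of the paper. The two estimates are proved in Sections
\ref{s:local} and \ref{s:renyi}, and Theorem \ref{sharp} in Section
\ref{s:sharp}.

\subsection{Main results}

\begin{definition}
A scalar or vector valued distribution $f$ on $\Pi^d$ is in $\dot W^{-1,p}$ if
$f=\udiv g$ for some $g\in L^p$. Its norm is the infimum of $\|g\|_{L^p}$. We
write $\dot H^{-1}=\dot W^{-1,2}$.
\end{definition}

Note that $\|f\star u\|_{L^\infty}\le\|f\|_{\dot H^{-1}}\|\nabla u\|_{L^2}$.
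Our assumptions on the kernel are
\begin{gather}
K\in\dot H^{-1},\qquad \udiv K\in\dot H^{-1},\label{H1}\\
-\langle\udiv K,u^2\rangle\le\Lambda\|\nabla u\|_{L^2}^2+\Lambda'\|u\|_{L^2}^2
\quad\text{for all }u\in C^\infty(\Pi^d),\label{H2}
\end{gather}
with constants $\Lambda,\Lambda'\ge0$. If $\udiv K=\udiv g$ with $g$ bounded,
then \eqref{H2} holds for every $\Lambda>0$ with
$\Lambda'=\|g\|_{L^\infty}^2/\Lambda$. So the kernels of \cite{JW} satisfy
\eqref{H1}--\eqref{H2} with $\Lambda$ as small as we wish.

The joint law of \eqref{sde} formally solves the Liouville equation
\begin{equation}\label{liou}
\partial_t\rho_N=L_N^*\rho_N,\qquad
L_N=\sum_{i}\Big(\sigma_N\Delta_{x_i}
+\Big[F(x_i)+\frac1N\sum_{j\ne i}K(x_i-x_j)\Big]\cdot\nabla_{x_i}\Big).
\end{equation}
As $K$ is only a distribution, we define solutions by regularization. Let
$K^\eps$ be the convolution of $K$ with a standard nonnegative mollifier. It
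satisfies \eqref{H1}--\eqref{H2} with the same bounds as $K$.

\begin{definition}[Limit solution]
Let $\rho_N^0$ be a symmetric probability density and let $\rho_N^\eps$ solve
\eqref{liou} with kernel $K^\eps$ and initial value $\rho_N^0$. A limit
solution is a weak-$*$ limit of $\rho_N^\eps$ in
$L^\infty([0,T],\mathcal M(\Pi^{dN}))$ along a sequence $\eps\to0$.
\end{definition}

Limit solutions exist by compactness. Regularization is also how the entropy
solutions of \cite{JW} are constructed, and how solutions are defined in
\cite{Wa}. If $K$ is smooth away from $0$ and the particles do not collide, as
for point vortices \cite{Os}, the limit solution is the law of \eqref{sde}.

We denote by $\rho_{N,k}$ the marginals of $\rho_N$, and set
$\br_N=\br^{\otimes N}$ and
\[
H(\mu\,|\,\nu)=\int\log\frac{\ud\mu}{\ud\nu}\ud\mu,\qquad
\cH_k(\rho_{N,k}\,|\,\br^{\otimes k})=\frac1kH(\rho_{N,k}\,|\,\br^{\otimes k}).
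\]

\begin{theorem}\label{main}
Let $F\in L^\infty$ and
$\sigma,\sigma_N\in[\underline\sigma,\overline\sigma]\subset(0,\infty)$. Assume
\eqref{H1}--\eqref{H2} with $\Lambda<4\underline\sigma$. Let
$\br\in L^\infty([0,T],W^{1,\infty})$ be a probability density solving
\eqref{mf} with $\inf\br>0$. Then every limit solution satisfies, for all
$1\le k\le N$ and a.e.\ $t\le T$,
\begin{equation}\label{mainest}
\cH_k(\rho_{N,k}\,|\,\br^{\otimes k})(t)\le
C\Big(\cH_N(\rho_N^0\,|\,\br_N^0)+|\sigma-\sigma_N|^2+\frac{k}{N^2}\Big).
\end{equation}
The constant $C$ depends only on $d$, $T$, $\underline\sigma$,
$\overline\sigma$, $\Lambda$, $\Lambda'$, the norms in \eqref{H1},
$\|F\|_{L^\infty}$, $\inf\br$ and $\|\br\|_{L^\infty_tW^{1,\infty}_x}$.
\end{theorem}

\begin{corollary}\label{cor}
If moreover $\rho_N^0=\br_N^0$ and $\sigma_N=\sigma$, then for all $k\le N$ and
a.e.\ $t\le T$,
\[
H(\rho_{N,k}\,|\,\br^{\otimes k})\le C\frac{k^2}{N^2},\qquad
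\|\rho_{N,k}-\br^{\otimes k}\|_{TV}\le C\frac kN .
\]
The second bound holds for any finite $\Lambda$.
\end{corollary}

\begin{remark}
For $k=N$, \eqref{mainest} is the estimate of \cite[Theorem 1]{JW}, for a larger
class of kernels, with one derivative less on $\br$ and with
$|\sigma-\sigma_N|$ squared. For $k<N$ the error $1/N$ of \cite{JW} becomes
$k/N^2$. Unlike \cite{JW}, we do not track the growth of $C$ in $T$. We assume
$F$ bounded but need nothing on $\udiv F$.
\end{remark}

\begin{theorem}\label{unif}
Let $K\in\dot H^{-1}$ be divergence free, $F=0$ and $\sigma_N=\sigma>0$. Let
$\br^0$ be a smooth positive probability density. Then \eqref{mf} has a unique
global smooth solution, and \eqref{mainest} holds with $C$ independent of $T$.
If $\rho_N^0=\br_N^0$, there are $C,c>0$ such that for all $k\le N$ and a.e.\
$t\ge0$,
\[
H(\rho_{N,k}\,|\,\br^{\otimes k})(t)\le Ce^{-ct}\,\frac{k^2}{N^2}.
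\]
\end{theorem}

Optimality is already visible on shear kernels. For $d\ge2$, call $x',x''$ the
first two coordinates of $x$. Given a mean zero distribution $f$ on $\Pi$, let
\begin{equation}\label{shear}
K(x)=(f(x''),0,\dots,0),\qquad \br=1+\tfrac12e^{-4\pi^2\sigma t}\cos(2\pi x').
\end{equation}
Then $\udiv K=0$ and $K\star\br=0$, so $\br$ solves \eqref{mf} with $F=0$.

\begin{theorem}\label{sharp}
Take \eqref{shear} with $F=0$, $\sigma_N=\sigma>0$ and $\rho_N^0=\br_N^0$.
\begin{enumerate}
\item[(i)] Let $f(z)=\cos2\pi z$ and $t>0$. There is $c>0$ such that
$H(\rho_{N,k}\,|\,\br^{\otimes k})(t)\ge ck^2/N^2$ for all large $N$ and all
$2\le k\le N$.
\item[(ii)] Let $f$ be the derivative of $|\sin\pi z|^{-1/2}$, so that
$K\in\dot W^{-1,p}$ for all $p<2$. For every $T>0$ and any choice of limit
solutions,
$\liminf_{N\to\infty}\int_0^T\|\rho_{N,1}-\br\|_{L^1}\ud t>0$.
\end{enumerate}
\end{theorem}

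\subsection{Applications}

We go through some examples and compare with earlier work.

\begin{itemize}
\item \emph{The 2d viscous vortex model.} Propagation of chaos at any viscosity
is due to \cite{FHM}. The rate $k/N$ comes from \cite{JW} and was made uniform
in time in \cite{GLM}. Sharp rates were first obtained for more regular kernels
\cite{La,LL,Han,HCR}. For vortices, \cite{Wa} proves the bound
$Ce^{-ct}k^2/N^2$ at large viscosity, and a bound $C_k/N^2$ at any viscosity
for short times. For independent initial data, Theorem \ref{unif} removes both
restrictions.

\item \emph{Incompressible interactions.} Theorem \ref{unif} covers
$K=\udiv A$ for every antisymmetric matrix field $A\in L^2$, in particular
every square integrable Hamiltonian. Examples are $K=\mathbb M\nabla g$ with
$\mathbb M$ antisymmetric and $g\sim|x|^{-s}$, $s<d/2$, which includes the
Coulomb potential in dimension $3$. Such Riesz flows can be treated by modulated
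energies \cite{Se}, which rely on the form of the potential and give slower
rates. For general kernels, the rate $1/N$ in $L^2$ for fixed $k$ is proved in
\cite{DJ} for short times, when $K\in L^2$ and $\udiv K$ is bounded below.
Kernels in $H^{-1}$ appear in \cite{BBJS}, where marginals are bounded in $L^2$
at large diffusion. The duality method of \cite{BDJ} gives convergence for
divergence-free singularities $|x|^{-a}$ with $a<d/2$, and with
$a<\min(d/2+1,d)$ for odd kernels. It does not need diffusion, and does not
give the sharp rate.

\item \emph{Gradient flows.} For $K=-\nabla g$, \eqref{H1} means $K\in L^2$,
while \eqref{H2} only limits attraction. Repulsive Riesz potentials with
$s<d/2-1$ are covered. So is the attractive logarithmic kernel
$K\sim-\alpha x/|x|^2$ for $d\ge3$, since Hardy's inequality gives \eqref{H2}
for any $\Lambda>4\alpha/(d-2)$. As long as $\br$ stays Lipschitz and positive,
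we get the entropy bound for $\alpha<(d-2)\sigma$ and the total variation bound
for all $\alpha$. Conditions like \eqref{H2} are used in \cite{Ki} to construct
particle systems.
\end{itemize}

\section{Proofs of Theorems \ref{main} and \ref{unif}}\label{s:main}

\subsection{Sketch of the proof of Theorem \ref{main}}\label{s:sketch}

The main work takes place in the following \emph{regular setting}. The kernel
$K$ is smooth and satisfies \eqref{H1}--\eqref{H2}. The force $F$ is bounded and
may depend on time, and $\sigma_N=\sigma$. The solution $\br$ of \eqref{mf} is
Lipschitz in $x$, with $\lambda^{-1}\le\br\le\lambda$. We call $\rho_N^*$ the
solution of \eqref{liou} with initial value $\br_N^0$, and set
\[
\gamma(t)=\|\nabla\br(t)\|_{L^\infty}+\|F(t)\|_{L^\infty}
+\|\udiv K\|_{\dot H^{-1}}+\sqrt{\Lambda'} .
\]
Let $\Gamma$ be an upper bound for $\int_0^T\gamma^2\ud t$. Constants $C,c>0$
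depend only on $d$, on upper and lower bounds for $\sigma$, and on upper bounds
for $\lambda$, $\Lambda$, $\|K\|_{\dot H^{-1}}$, $\sup\gamma$ and $\Gamma$.
They do not depend on $N$, on $k$, on the smoothness of $K$, or otherwise on
$T$. The next two results therefore also hold at all earlier times.

\begin{theorem}\label{local}
In the regular setting there is $c_*>0$ such that, for $1\le k\le c_*N$ and
every bounded function $\psi$ on $\Pi^{dk}$,
\begin{equation}\label{L}
\Big|\int\psi\,(\rho^*_{N,k}-\br^{\otimes k})(T)\Big|\le
C\frac kN\|\psi\|_{L^2(\br(T)^{\otimes k})}+Ce^{-cN}\|\psi\|_{L^\infty}.
\end{equation}
If $\gamma(t)\le C'e^{-c't}$, the first term can be multiplied by $e^{-\nu T}$
for some $\nu>0$, the constants then depending also on $C',c'$.
\end{theorem}

\begin{theorem}\label{renyi}
In the regular setting with $\Lambda<4\sigma$, there are $\eta\in(0,1]$ and $C$,
depending also on a lower bound for $4\sigma-\Lambda$, such that
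\[
\int\big(\rho_N^*/\br_N\big)^{1+\eta}\,\br_N\le C\qquad\text{at time }T .
\]
\end{theorem}

Both proofs use a backward equation. We expand its solution into components
depending on exactly $m$ particles. Each singular coupling between components
either carries a factor $\sqrt{m/N}$ or is one derivative weaker than the
diffusion. The only term that $\|K\|_{\dot H^{-1}}$ does not control reduces,
after integration by parts, to the left side of \eqref{H2}. The diffusion thus
absorbs the singularity for $m\le\delta N$, whatever the size of $K$. For larger
$m$ we only have a crude bound. We join the two ranges by a weight in $m$ which
first grows and then decays exponentially, so that the crude bound costs only
$e^{-cN}$.

The backward equation and its orthogonal expansion are the tools of Bresch,
Duerinckx and Jabin \cite{BDJ}, developed further for kinetic systems in
\cite{KJ,NN}. Using an a priori bound to continue a hierarchy to all times
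follows \cite{PPS,DJ}, and weights in the number of correlated particles recall
Pickl's method \cite{Pi}. What we add is the choice of weights, their
combination with the dissipation at the $\dot H^{-1}$ level, and a
Feynman--Kac version of the estimate, which yields Theorem \ref{renyi}.

\subsection{Two preliminary estimates}

Until the end of this section, $\|\cdot\|_q$ is the $L^q$ norm for the relevant
tensor power of $\br(t)$. We will use the change of law inequality
\begin{equation}\label{DV}
\int f\ud\mu\le H(\mu\,|\,\nu)+\log\int e^f\ud\nu .
\end{equation}

\begin{lemma}\label{Lr}
Assume $\Lambda<4\sigma$ and let $r=2(1+\eta)/\eta$. Then Theorem \ref{local}
remains true with $\|\psi\|_r$ in place of $\|\psi\|_{L^\infty}$.
\end{lemma}
\begin{proof}
Let $\|\psi\|_r=1$ and $L=e^{cN/2}$. Apply \eqref{L} to
$\psi\mathbf 1_{|\psi|\le L}$. The rest of $\psi$ has $L^{r/2}$ norm at most
$1/L$. The exponents $r/2$ and $1+\eta$ are conjugate, and
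$\|\rho_{N,k}^*/\br^{\otimes k}\|_{1+\eta}\le C$ by Theorem \ref{renyi} and
Jensen's inequality. So the rest contributes at most $C/L$.
\end{proof}

\begin{lemma}\label{elem}
For $h\ge0$ let $\tilde h=(1+h)/2$ and
$e(h)=h\log h-h+1\ge(\sqrt h-1)^2$. With absolute constants, for $0<s\le1/2$,
\begin{gather*}
h\log\tilde h-\tfrac12(h-1)\ge c\,e(h),\qquad
|\log\tilde h|+s^{-1}|\tilde h^s-1|\le C|\sqrt h-1|,\\
1+s(\tilde h-1)-\tilde h^s\le C(\sqrt h-1)^2 .
\end{gather*}
\end{lemma}
\begin{proof}
In the first inequality the left side is at least $(h-1)^2/(2+2h)$, because
$\log y\ge1-1/y$, and it is equivalent to $e(h)$ as $h\to\infty$. Since
$e(h)\le(h-1)^2$, the inequality follows. The other two follow from Taylor's
formula for $h\le4$. For $h\ge4$ use $\tilde h\le h$ and
$s\log\tilde h\le\tilde h^s-1\le2s(\sqrt h-1)$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}\label{s:concl}

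\emph{Step 1: Reduction to the regular setting.} Fix $\eps$ and write
$\rho_N=\rho_N^\eps$ and $H_k=H(\rho_{N,k}\,|\,\br^{\otimes k})$. Let
\[
F^*=F+(K-K^\eps)\star\br+(\sigma_N-\sigma)\nabla\log\br .
\]
Then $\br$ solves \eqref{mf} with the data $(F^*,K^\eps,\sigma_N)$. These data
are in the regular setting, with bounds independent of $N$ and $\eps$. Let
$\rho_N^*$ be the associated law. The two particle systems have the same noise
and their drifts differ by $F-F^*$, so Girsanov's theorem gives
\begin{equation}\label{girs}
H(\rho_N\,|\,\rho_N^*)(t)\le\mathsf H:=H(\rho_N^0\,|\,\br_N^0)
+\frac{NT}{4\sigma_N}\|F-F^*\|_{L^\infty}^2 .
\end{equation}
Moreover $\limsup_{\eps\to0}\|F-F^*\|_{L^\infty}\le C|\sigma-\sigma_N|$. By
lower semicontinuity of the entropy it is enough to prove
\begin{equation}\label{goal}
H_k\le C\Big(\frac kN\mathsf H+\frac{k^2}{N^2}\Big).
\end{equation}

\emph{Step 2: The joint law.} Apply \eqref{DV} with
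$f=\eta\log(\rho_N^*/\br_N)$, $\mu=\rho_N$ and $\nu=\rho_N^*$. By Theorem
\ref{renyi},
\[
H_N=H(\rho_N\,|\,\rho_N^*)+\int\rho_N\log\frac{\rho_N^*}{\br_N}\le C(\mathsf H+1).
\]
The entropy of a symmetric law satisfies $H_k\le\frac kNH_N$. This proves
\eqref{goal} when $\mathsf H\ge1$ or $k>c_*N$.

\emph{Step 3: The marginals.} Assume now $\mathsf H<1$ and $k\le c_*N$. Let
$n=\lfloor c_*N/k\rfloor\ge c_*N/(2k)$. By Step 2, $nH_k\le C$. Put
$h=\rho_{N,k}/\br^{\otimes k}$, and for $0<s\le1/r$ define $\chi$ by
\[
1+\chi=\tilde h^s/z,\qquad z=\int\tilde h^s\,\br^{\otimes k}\in[1/2,1].
\]
Then $\int\chi\,\br^{\otimes k}=0$. Lemma \ref{elem} gives, with constants
independent of $s$,
\[
\int\rho_{N,k}\log(1+\chi)\ge csH_k,\qquad \|\chi\|_2^2\le Cs^2H_k,\qquad
\|1+\chi\|_r\le1/z\le1+CH_k .
\]
Split the first $nk$ variables into $n$ blocks of size $k$, and let $\chi_j$ be
$\chi$ evaluated on the $j$th block. Write
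\[
\Theta=\prod_{j=1}^n(1+\chi_j)=1+\sum_{j=1}^n\chi_j+R .
\]
Under $\br^{\otimes nk}$ the blocks are independent and $R$ has mean zero. Since
$nH_k\le C$,
\[
\|R\|_2^2=(1+\|\chi\|_2^2)^n-1-n\|\chi\|_2^2\le C\big(n\|\chi\|_2^2\big)^2,
\qquad\|R\|_r\le Cn .
\]
We apply Lemma \ref{Lr} to each $\chi_j$ with $k$ particles and to $R$ with $nk$
particles. This yields
\[
\int\Theta\,\rho^*_{N,nk}\le1+Cs\sqrt{H_k}+Cs^2nH_k+Cne^{-cN}.
\]
Now \eqref{DV} with $f=\log\Theta$, together with \eqref{girs}, gives
\[
cs\,nH_k\le\mathsf H+Cs\sqrt{H_k}+Cs^2nH_k+Cne^{-cN}.
\]
Fixing $s$ small enough, we get $H_k\le C(\mathsf H/n+1/n^2+e^{-cN})$, which
implies \eqref{goal}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Only the second bound needs a proof. Here $\mathsf H\to0$ as $\eps\to0$, so
$\|\rho_N^\eps-\rho_N^*\|_{L^1}\to0$ by Pinsker's inequality. Theorem
\ref{local}, which holds for any $\Lambda$, gives the bound for $k\le c_*N$. For
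larger $k$ it is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{unif}}

\emph{Step 1: The limit equation.} Let $\br$ be the global smooth solution of
\eqref{mf} with kernel $K^\eps$. It stays between $\inf\br^0$ and $\sup\br^0$.
Put $y_s=\|\nabla^s\br\|_{L^2}$ for integers $s\ge1$. The energy identity gives
$\int_0^\infty y_1^2\ud t\le C$. We have
$\|\nabla^jK^\eps\star\br\|_{L^\infty}\le Cy_{j+1}$, and $y_j$ is log-convex in
$j$. As the velocity is divergence free, Leibniz's rule gives
\[
\frac12\frac{\ud}{\ud t}y_s^2+\sigma y_{s+1}^2\le
C_s\sum_{j=1}^sy_{j+1}\,y_{s-j+1}\,y_s\le C_s\,y_1y_{s+1}y_s .
\]
By the inequalities of Young, Poincar\'e and Gronwall,
$y_s^2\le C_se^{-4\pi^2\sigma t}$ uniformly in $\eps$. Letting $\eps\to0$
produces a global smooth solution for $K$. The difference $g$ of two smooth
solutions satisfies
$\frac12\frac{\ud}{\ud t}\|g\|_{L^2}^2+\sigma\|\nabla g\|_{L^2}^2\le
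C\|\nabla g\|_{L^2}\|g\|_{L^2}$, so this solution is unique.

By lower semicontinuity we may therefore work with $K^\eps$ and its own solution
$\br$. We are in the regular setting with $\Lambda=\Lambda'=0$ and
$\gamma(t)\le Ce^{-ct}$, so $\Gamma$ is independent of $T$. Steps 2 and 3 of
Section \ref{s:concl} apply with $\mathsf H=H(\rho_N^0\,|\,\br_N^0)$. They prove
the first claim.

\emph{Step 2: Decay of $H_N$.} Let now $\rho_N^0=\br_N^0$. We already know that
$\|\rho_{N,1}-\br\|_{L^1}\le C/N$ for all times. Consider
\[
X=\int\rho_N\log\rho_N-N\int\br\log\br=H_N+N\int(\rho_{N,1}-\br)\log\br .
\]
Both drifts are divergence free. Writing
$I_N=\int\rho_N|\nabla\log(\rho_N/\br_N)|^2$, we find
\begin{align*}
\dot X&=-\sigma\int\frac{|\nabla\rho_N|^2}{\rho_N}+\sigma N\int\frac{|\nabla\br|^2}{\br}\\
&=-\sigma I_N+\sigma N\int(\rho_{N,1}-\br)\big(2\Delta\log\br+|\nabla\log\br|^2\big).
\end{align*}
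The function $\log\br$ and its derivatives decay exponentially. The logarithmic
Sobolev inequality on $\Pi^d$ is stable under bounded changes of density and
under tensorization, so $I_N\ge cH_N$. Hence $\dot X\le-cX+Ce^{-ct}$, and
$H_N\le Ce^{-ct}$. This settles the case $k>c_*N$.

\emph{Step 3: Decay of the marginals.} For $k\le c_*N$ let
$h=\rho_{N,k}/\br^{\otimes k}$ and $\psi=\log\tilde h$. Then
$\int\psi\,\br^{\otimes k}\le0$, $\|\psi\|_r\le C$ and
$\|\psi\|_2^2\le CH_k$. Lemmas \ref{elem} and \ref{Lr} give
\[
cH_k\le\int\psi\,(\rho_{N,k}-\br^{\otimes k})\le
Ce^{-\nu t}\frac kN\sqrt{H_k}+Ce^{-cN}.
\]
Thus $H_k\le Ce^{-2\nu t}k^2/N^2+Ce^{-cN}$. Since also
$H_k\le H_N\le Ce^{-ct}$, the last term can be replaced by $Ce^{-c(N+t)/2}$.
\qed

\section{Preliminary on the dual hierarchy}\label{s:dual}

We work in the regular setting with a parameter $\eta\in[0,1]$. In Sections
\ref{s:not}--\ref{s:weights}, constants called $C$ do not depend on $\Gamma$ or
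$\eta$.

\subsection{Notations}\label{s:not}

Define
\begin{gather*}
\tilde K(x,y)=K(x-y)-K\star\br(x),\qquad
\phi(x,y)=-\frac{\udiv_x\big(\br(x)\tilde K(x,y)\big)}{\br(x)},\\
\bar L=\sigma\Delta+\Big(F+\frac{N-1}NK\star\br\Big)\cdot\nabla .
\end{gather*}
Then $L_N=\sum_i\bar L_i+\frac1N\sum_{i\ne j}\tilde K(x_i,x_j)\cdot\nabla_{x_i}$.
We have $|K\star\br|\le C\gamma$ and $|\udiv K\star\br|\le\gamma^2$, and the
cancellations
\begin{equation}\label{canc}
\int\tilde K(x,y)\br(y)\ud y=0,\qquad
\int\phi(x,y)\br(y)\ud y=\int\phi(x,y)\br(x)\ud x=0 .
\end{equation}
Equation \eqref{mf} can be written in the two forms
\begin{equation}\label{dt}
(\bar L^*-\partial_t)\br=\frac1N\udiv(\br\,K\star\br),\qquad
\partial_t\br=\udiv\xi\quad\text{with }|\xi|\le C\gamma .
\end{equation}
Consequently $(L_N^*-\partial_t)\br_N=(\cV+\cV')\br_N$, where
\[
\cV=\frac1N\sum_{i\ne j}\phi(x_i,x_j),\qquad
\cV'=\frac1N\sum_i\frac{\udiv(\br\,K\star\br)}{\br}(x_i),\qquad|\cV'|\le C\gamma^2 .
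\]

For a smooth symmetric function $\Psi$, let $\Phi$ solve
\begin{equation}\label{dual}
\partial_t\Phi+L_N\Phi+\eta\cV\Phi=0,\qquad\Phi(T)=\Psi .
\end{equation}
The coefficients are bounded, so $\partial_t\Phi$ and $\nabla^2\Phi$ lie in
every $L^q$ with $q<\infty$. With \eqref{dt}, this justifies the calculations
below.

Let $\omega=\br^{-2\eta}$. We use two projections in one variable,
\[
Pf=f-\int f\br,\qquad Qf=f-\frac{\int f\omega}{\int\omega},
\qquad PQ=P,\quad QP=Q .
\]
They are orthogonal in $L^2(\br)$ and in $L^2(\omega)$ respectively. Let
$\Phi_m(x_1,\dots,x_m)$ be the integral of $\Phi$ against
$\br^{\otimes(N-m)}$ in the other variables, and put
\begin{gather*}
\varphi_m=P^{\otimes m}\Phi_m,\qquad u_m=Q^{\otimes m}\Phi_m,\qquad
\alpha_m=\|u_m\|_{L^2(\omega^{\otimes m})},\qquad
\beta_m=\|\nabla_{x_1}u_m\|_{L^2(\omega^{\otimes m})},\\
a_m=\binom Nm^{1/2}\alpha_m,\qquad b_m=\binom Nm^{1/2}\beta_m .
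\end{gather*}
In particular $u_0=\int\Phi\,\br_N$. We set $b_0=0$, and $a_m=b_m=0$ for $m<0$
or $m>N$. Poincar\'e's inequality gives $a_m\le Cb_m$ for $m\ge1$.

The Hoeffding decomposition
$\Phi=\sum_{I\subset\{1,\dots,N\}}\varphi_{|I|}(x_I)$ is orthogonal in
$L^2(\br_N)$, and it stays orthogonal after applying $\nabla_{x_i}$. Also
$u_m=Q^{\otimes m}\varphi_m$, and $\omega\le\kappa\br$ with $\kappa=\lambda^3$.
Therefore
\begin{equation}\label{hoeff}
a_m^2\le\kappa^m\binom Nm\|\varphi_m\|^2_{L^2(\br^{\otimes m})},\qquad
\sum_{m\ge1}\kappa^{-m}m\,b_m^2\le\|\nabla\Phi\|^2_{L^2(\br_N)} .
\end{equation}

\subsection{Bounding the interaction of two particles}

For functions $U,g$ of $(x,y)\in\Pi^{2d}$ let
\[
\cT(U,g)=\iint g\,\big(\tilde K\cdot\nabla_xU+\eta\phi U\big)\ud x\ud y .
\]

\begin{lemma}\label{two}
(i) Assume that $U$ depends on at most one of the two variables, or that $g$ is
a tensor product with one factor equal to $\br$. Then, with norms in
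$L^2(\Pi^{2d})$,
\[
|\cT(U,g)|\le C\big(\|\nabla_xU\|+\eta\gamma\|U\|\big)\big(\|\nabla_xg\|+\gamma\|g\|\big).
\]
(ii) Let $\theta\ge0$ and let $f(x)\ge0$ be such that
$z=(f\br^{-\theta})^{1/2}\in H^1$. For every $y$,
\[
\int\br^{-\theta}\big(\tilde K\cdot\nabla f+\theta\phi f\big)\ud x\le
(1+\theta)\big(\Lambda\|\nabla z\|_{L^2}^2+2\gamma^2\|z\|_{L^2}^2\big).
\]
\end{lemma}

\begin{proof}
(i) The Helmholtz decomposition gives $K=\udiv A+S$, where $A$ is an
antisymmetric matrix field, $\|A\|_{L^2}\le C\|K\|_{\dot H^{-1}}$ and
$\|S\|_{L^2}=\|\udiv K\|_{\dot H^{-1}}\le\gamma$. When we integrate by parts,
the term $A:\nabla^2u$ vanishes. So for any functions $u,w$ of $x$,
\[
\Big|\int w\,\tilde K\cdot\nabla u\ud x\Big|\le
\int|\nabla u|\,\big(|A|\,|\nabla w|+(|S|+C\gamma)|w|\big)\ud x ,
\]
with $A$ and $S$ evaluated at $x-y$. Use this with $(u,w)=(U,g)$, and with
$(u,w)=(Ug/\br,\br)$ for the term containing $\phi$. Setting
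$G=\gamma|A|+|S|+\gamma$, so that $\|G\|_{L^2}\le C\gamma$, we get
\[
|\cT(U,g)|\le C\iint|A||\nabla_xU||\nabla_xg|+G|\nabla_xU||g|
+\eta G|U|\big(|\nabla_xg|+\gamma|g|\big).
\]
By assumption, in each product either the factor involving $U$ or the factor
involving $g$ is dominated by a function $f_1$ of a single variable. When
$g=\br(x)v(y)$ we use here $|\nabla_xg|\le\gamma|v(y)|$. The claim follows from
the Cauchy--Schwarz inequality
$\iint|B(x-y)f_1f_2|\le\|B\|_{L^2}\|f_1\|_{L^2}\|f_2\|_{L^2}$.

(ii) We have $\phi=-\udiv_x\tilde K-\tilde K\cdot\nabla\log\br$. After an
integration by parts the terms in $\tilde K\cdot\nabla\log\br$ cancel, and the
left side equals $-(1+\theta)\int z^2\udiv_x\tilde K\ud x$. It remains to apply
\eqref{H2}, which is invariant under translations.
\end{proof}

The cancellation in (ii) is the reason for the weight $\omega$.

\subsection{Time evolution of the components}

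\begin{lemma}\label{hier}
For $1\le m\le N$,
\begin{multline}\label{hm}
-\frac{\ud}{\ud t}a_m^2\le-2\sigma m\,b_m^2
+Cm\gamma\big[a_m(b_m+b_{m+2})+\eta\,a_{m-2}b_m\big]\\
+Cm\sqrt{\frac mN}\;b_m\,(b_{m-1}+b_m+b_{m+1}).
\end{multline}
Moreover $|\dot u_0|\le C\gamma(N^{-1/2}b_1+b_2)$, and every symmetric function
$\Theta$ satisfies
\begin{equation}\label{Vbound}
\Big|\int\Theta\,\cV\,\br_N\Big|+\Big|\int\Theta\,\cV'\br_N\Big|
\le C\gamma\|\nabla\Theta\|_{L^2(\br_N)} .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{canc},
$\int\Phi\cV\br_N=(N-1)\iint\br(x)\br(y)\,\tilde K\cdot\nabla_x\varphi_2$. Lemma
\ref{two}(i) with $\eta=0$ bounds this by $C\gamma N\beta_2\le C\gamma b_2$.
Similarly
$|\int\Phi\cV'\br_N|=|\int\br\,K\star\br\cdot\nabla u_1|\le C\gamma N^{-1/2}b_1$.
The bound on $\dot u_0=-\int\Phi\,((1+\eta)\cV+\cV')\br_N$ follows. These two
estimates did not use \eqref{dual}, so with \eqref{hoeff} they also prove
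\eqref{Vbound}.

Let now $m\ge1$, $n=N-m$ and $v=\omega^{\otimes m}u_m$. The function $v$ has
zero integral in each variable. The time derivative of $Q$ only produces
functions independent of one variable, which vanish against $v$. Hence
\begin{equation}\label{start}
-\frac12\frac{\ud}{\ud t}\alpha_m^2=
\int(L_N\Phi+\eta\cV\Phi)\,v\otimes\br^{\otimes n}
-\int\Phi\,v\otimes\partial_t\br^{\otimes n}
-\frac12\int u_m^2\,\partial_t\omega^{\otimes m}.
\end{equation}

\emph{The one-particle terms.} The operators $\bar L_i$ with $i\le m$ contribute
$m\int v\,\bar L_1u_m$. We add the last term of \eqref{start} and integrate by
parts, using $\partial_t\br=\udiv\xi$. The sum is at most
$-\sigma m\beta_m^2+Cm\gamma\alpha_m\beta_m$. The operators $\bar L_i$ with
$i>m$ combine with the middle term of \eqref{start}. By \eqref{dt} they give
\[
\frac nN\int u_{m+1}\,v\otimes\udiv(\br\,K\star\br)\le
C\gamma\frac nN\alpha_m\beta_{m+1}.
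\]
After multiplication by $\binom Nm$ this is at most $C\sqrt{m/N}\,b_mb_{m+1}$.

\emph{The pair terms.} Fix an ordered pair $i\ne j$ and write $x=x_i$, $y=x_j$.
Let $\iota=(\mathbf 1_{i\le m},\mathbf 1_{j\le m})$. The number of pairs of a
given type $\iota$ is $N_\iota=n(n-1)$, $mn$ or $m(m-1)$, according as
$|\iota|=0$, $1$ or $2$. Call $z$ the $s=m-|\iota|$ variables among
$x_1,\dots,x_m$ other than $x$ and $y$. Integrating out all remaining variables,
the pair contributes
\[
\frac1N\int\cT\big(\Phi_{s+2}(\cdot,\cdot,z),g_\iota(\cdot,\cdot,z)\big)\ud z,
\]
where
\[
g_{11}=v(x,y,z),\quad g_{10}=v(x,z)\br(y),\quad g_{01}=\br(x)v(y,z),\quad
g_{00}=\br(x)\br(y)v(z).
\]
Since $g_\iota$ has zero integral in each variable of $z$, we may apply $Q$ to
$\Phi_{s+2}$ in these variables. Decomposing in $x$ and $y$ by $P$ and $1-P$, we
then replace $\Phi_{s+2}$ by $\sum_{\iota'\in\{0,1\}^2}U_{\iota'}$, with
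\[
U_{00}=u_s(z),\quad U_{10}=P_xu_{s+1}(x,z),\quad U_{01}=P_yu_{s+1}(y,z),\quad
U_{11}=P_xP_yu_{s+2}(x,y,z).
\]
Let $T_{\iota\iota'}=\int\cT(U_{\iota'},g_\iota)\ud z$ and $m'=s+|\iota'|$.

By \eqref{canc}, $T_{\iota\iota'}=0$ if $|\iota|+|\iota'|\le1$, and also if
$\iota=\iota'=(1,0)$. Lemma \ref{two}(i) applies unless $\iota=\iota'=(1,1)$. We
combine it with the Cauchy--Schwarz inequality in
$L^2(\omega^{\otimes s}\ud z)$. Weighted and unweighted norms are compared only
in the variables $x,y$, so the constant does not depend on $m$, and
\[
|T_{\iota\iota'}|\le
C\big(\iota_1'\beta_{m'}+\eta\gamma\alpha_{m'}\big)
\big(\iota_1\beta_m+\gamma\alpha_m\big).
\]
If $\iota=\iota'=(1,1)$, then $U_{11}-u_m$ is a sum of three functions, each
independent of $x$ or of $y$. By Lemma \ref{two}(i) they contribute at most
$C\beta_m^2$. The remaining term is
\[
\int\cT(u_m,v)\ud z=\frac12\int\omega^{\otimes m}
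\big(\tilde K\cdot\nabla_xu_m^2+2\eta\phi\,u_m^2\big)\le C\beta_m^2 ,
\]
by Lemma \ref{two}(ii) with $\theta=2\eta$.

We now use $\alpha_l\le C\beta_l$ for $l\ge1$, and $\gamma\le C$. Up to constant
factors, the nonzero terms obey the following upper bounds.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
(|\iota|,|\iota'|)&m'&T_{\iota\iota'}&
\frac{N_\iota}N\binom Nm^{1/2}\binom N{m'}^{-1/2}\\ \hline
(1,1)&m&\gamma\,\alpha_m\beta_m&m\\
(0,2)&m+2&\gamma\,\alpha_m\beta_{m+2}&m\\
(2,0)&m-2&\eta\gamma\,\alpha_{m-2}\beta_m&m\\
(1,2),\ (2,1)&m\pm1&\beta_m\beta_{m\pm1}&m\sqrt{m/N}\\
(2,2)&m&\beta_m^2&m^2/N
\end{array}
\]
Multiplying \eqref{start} by $2\binom Nm$ gives \eqref{hm}.
\end{proof}

\subsection{The weighted estimate}\label{s:weights}

Let $C_1$ be large and $\delta\in(0,1]$ small, to be chosen. Put
$\ell=2+2\log\kappa$ and
\[
\tau(t)=C_1\int_0^t\gamma^2,\qquad\tau_*=C_1\Gamma,\qquad
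M(t)=\delta Ne^{\tau(t)-\tau_*},\qquad c_0=2\delta e^{-\tau_*} .
\]
We assume $N\ge N_0:=4/c_0$, so that $M\ge2$. The weights are
\[
w_m(t)=\exp\min\big\{m\tau(t),\ \ell\,(M(t)-m)\big\},\qquad m\ge0,
\]
with one exception: \emph{when $\eta=0$, we divide $w_1$ by $\delta N$}. This
exception is what improves the rate from $N^{-1/2}$ to $N^{-1}$. Let
\[
E_m=w_ma_m^2,\qquad D_m=mw_mb_m^2,\qquad
\cE=\sum_{m\ge1}E_m,\qquad\cD=\sum_{m\ge1}D_m .
\]

\begin{proposition}\label{weighted}
One can choose $C_1$ independent of $\Gamma$, and then $\delta$, so that for all
$\eta\in[0,e^{-\tau_*}]$ and $N\ge N_0$,
\[
-\dot\cE+\sigma\cD\le C\gamma^2\eta^2e^{2\tau_*}u_0^2
+Ce^{-c_0N}\|\nabla\Phi\|_{L^2(\br_N)}^2,\qquad|\dot u_0|\le C\gamma\sqrt{\cD}.
\]
\end{proposition}

\begin{proof}
Since $M\ge2$, we have $w_1\ge1/N$ and $w_2\ge1$. The bound on $\dot u_0$ thus
follows from Lemma \ref{hier}. The weights are nondecreasing in time, and
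$w_m\le e^\ell w_{m+1}$ for all $m\ge1$.

\emph{The case $1\le m\le2M$.} Since $\dot M=C_1\gamma^2M$ and $\ell\ge2$, we
have $\dot w_m\ge C_1\gamma^2m\,w_m$ for a.e.\ $t$. Moreover
\[
\frac mN\,\frac{w_m}{w_{m'}}\le2\delta e^{\tau_*+\ell}
\qquad\text{for }m'\ge1,\ |m'-m|\le1 .
\]
This includes the exceptional ratio, for which
$\frac2N\frac{w_2}{w_1}\le\frac2N\,\delta Ne^{\tau_*}$. If $\eta>0$ and $m\ge2$
we also have $w_m\le e^{2\tau_*}w_{m-2}$. Multiply \eqref{hm} by $w_m$ and use
Young's inequality to find
\begin{multline*}
-\dot E_m\le-C_1\gamma^2mE_m-2\sigma D_m+\frac\sigma8(D_m+D_{m+2})
+C\gamma^2m\big(E_m+\eta^2e^{2\tau_*}E_{m-2}\big)\\
+C\sqrt{\delta e^{\tau_*}}\,(D_{m-1}+D_m+D_{m+1}).
\end{multline*}
Here $C$ depends on $\ell$ but not on $C_1$, $\tau_*$ or $\delta$. Choose
$C_1=4C$, and then $\delta$ so that $C\sqrt{\delta e^{\tau_*}}\le\sigma/8$. Sum
over $m$. As $\eta e^{\tau_*}\le1$ and $m\le3(m-2)$ for $m\ge3$, all the terms
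$\gamma^2E_l$ with $l\ge1$ are absorbed. Since $E_0=u_0^2$, we obtain
\[
-\sum_{1\le m\le2M}\dot E_m\le-\sigma\cD+2\sigma\sum_{m>2M}D_m
+C\gamma^2\eta^2e^{2\tau_*}u_0^2 .
\]

\emph{The case $m>2M$.} Now $m>4$, $m>c_0N$, and
$w_m\le e^{-\ell m/2}\le e^{-c_0N}\kappa^{-m}$. We use $\dot w_m\ge0$ and
estimate \eqref{hm} crudely, which gives
\[
-\dot E_m+2\sigma D_m\le Ce^{-c_0N}\kappa^{-m}\,m\sum_{|m'-m|\le2}b_{m'}^2 .
\]
By \eqref{hoeff}, the sum over $m>2M$ is at most
$Ce^{-c_0N}\|\nabla\Phi\|^2_{L^2(\br_N)}$. Adding the two cases concludes the
proof.
\end{proof}

\subsection{A crude bound on the gradient}

From now on constants may depend on $\Gamma$ again.

\begin{lemma}\label{grad}
For every $L>0$,
\[
\int_0^T\!\!\int|\nabla\Phi|^2\br_N\le C\Big(\|\Psi\|_{L^\infty}^2+L^2
+\int_0^T\!\!\int_{\{|\Phi|>L\}}|\nabla\Phi|^2\br_N\Big).
\]
\end{lemma}
\begin{proof}
Let $\vartheta(s)=s^2$ for $|s|\le L$ and $\vartheta(s)=2L|s|-L^2$ otherwise. By
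\eqref{dual},
\[
\frac{\ud}{\ud t}\int\vartheta(\Phi)\br_N
=2\sigma\int_{\{|\Phi|\le L\}}|\nabla\Phi|^2\br_N
-\int\vartheta(\Phi)(\cV+\cV')\br_N-\eta\int\Phi\,\vartheta'(\Phi)\cV\br_N .
\]
Both $\vartheta(s)$ and $s\vartheta'(s)$ are $4L$-Lipschitz. By \eqref{Vbound},
the last two terms are at most $C\gamma L\|\nabla\Phi\|_{L^2(\br_N)}$ in
absolute value. Integrate in time, and use $0\le\vartheta(s)\le s^2$ and
Young's inequality.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{s:local}

For $N<N_0$ the estimate is trivial, so let $N\ge N_0$. By symmetrization and
approximation we may assume that $\psi$ is symmetric and smooth. Take $\eta=0$
and
\[
\Psi=\binom Nk^{-1}\sum_{|I|=k}\psi(x_I).
\]
Since $\int\Phi\rho_N^*$ is constant in time, the quantity to be bounded is
$|u_0(0)-u_0(T)|$.

Let $\psi_m$ be the Hoeffding components of $\psi$ with respect to $\br(T)$.
Each set of $m$ indices lies in a fraction $\binom km/\binom Nm\le(k/N)^m$ of
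the sets $I$. Hence $\varphi_m(T)=\binom km\binom Nm^{-1}\psi_m$, and
\eqref{hoeff} gives
\[
a_m(T)^2\le\Big(\frac{\kappa k}N\Big)^m\binom km\|\psi_m\|_2^2,\qquad
\text{where}\quad\sum_m\binom km\|\psi_m\|_2^2=\|\psi\|_2^2 .
\]
We have $w_1\le e^{\tau_*}/(\delta N)$ and $w_m\le e^{m\tau_*}$. For
$k\le c_*N$ with $c_*=e^{-\tau_*}/\kappa$, it follows that
\[
\cE(T)\le C\frac{k^2}{N^2}\|\psi\|_2^2 .
\]
By the maximum principle $|\Phi|\le\|\psi\|_{L^\infty}$. Lemma \ref{grad} with
$L=\|\psi\|_{L^\infty}$ then gives
$\int_0^T\|\nabla\Phi\|^2_{L^2(\br_N)}\le C\|\psi\|_{L^\infty}^2$.

Poincar\'e's inequality gives $2\nu\cE\le\frac\sigma2\cD$ for all small
$\nu\ge0$. Multiply the inequality of Proposition \ref{weighted} by
$e^{-2\nu t}$ and integrate to get
\[
\frac\sigma2\int_0^Te^{-2\nu t}\cD\ud t\le
e^{-2\nu T}\cE(T)+Ce^{-c_0N}\|\psi\|_{L^\infty}^2 .
\]
Since $|\dot u_0|\le C\gamma\sqrt\cD$, we conclude that
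\[
|u_0(0)-u_0(T)|\le C\Big(\int_0^T\gamma^2e^{2\nu t}\ud t\Big)^{1/2}
\Big(e^{-\nu T}\frac kN\|\psi\|_2+e^{-c_0N/2}\|\psi\|_{L^\infty}\Big).
\]
The choice $\nu=0$ proves \eqref{L}. A small $\nu\in(0,c')$ proves the last
assertion. \qed

\section{Proof of Theorem \ref{renyi}}\label{s:renyi}

Let $\Phi>0$ solve \eqref{dual} with $\Psi=1$ and some $\eta>0$ to be chosen.

\subsection{Reduction to the dual equation}

The ratio $h=\rho_N^*/\br_N$ solves $\partial_th=\tilde Lh+(\cV+\cV')h$, where
$\tilde Lh=\br_N^{-1}\big(L_N^*(h\br_N)-hL_N^*\br_N\big)$ is a diffusion
operator with no term of order zero. By convexity, $g=h^{1+\eta}\br_N$
satisfies
\[
\partial_tg\le L_N^*g+\eta(\cV+\cV')g,\qquad g(0)=\br_N^0 .
\]
We test against $\Phi$ and use $|\cV'|\le C\gamma^2$. This gives
$\int g(T)\le Cu_0(0)$, so it suffices to bound $u_0(0)$.

\subsection{The large values of $\Phi$}

The maximum principle is no longer available, and we replace it by an $L^p$
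estimate. For $p\ge2$ with $p\eta\le1$, let
\[
\Omega=\br_N^{-p\eta},\qquad Y=\int\Phi^p\,\Omega,\qquad
J=\int|\nabla\Phi^{p/2}|^2\,\Omega .
\]
In the computation of $-\dot Y$, the main diffusion term is
$-4\sigma\frac{p-1}pJ$. The drift of $\bar L$ and the derivatives of $\Omega$
contribute at most $\mathcal R=C\gamma\sqrt{NYJ}+C\gamma^2NY$, where
$\partial_t\Omega$ is handled by \eqref{dt} and an integration by parts. The
pair terms are
\[
\frac1N\sum_{i\ne j}\int\Omega\,
\big(\tilde K(x_i,x_j)\cdot\nabla_{x_i}\Phi^p+p\eta\,\phi(x_i,x_j)\Phi^p\big).
\]
Lemma \ref{two}(ii) with $\theta=p\eta$ bounds them by
$(1+p\eta)\Lambda J+C\mathcal R$. All these constants are independent of $p$ and
$\eta$. Altogether
\[
-\dot Y+\Big(4\sigma\frac{p-1}p-(1+p\eta)\Lambda\Big)J\le C\mathcal R .
\]
Because $\Lambda<4\sigma$, there are $p_0\ge2$ and $\eta_0\in(0,1]$ such that the
bracket is at least $(4\sigma-\Lambda)/2$ whenever $p\ge p_0$ and
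$p\eta\le\eta_0$. We have $Y(T)\le\lambda^N$ and $\br_N\le\lambda^{2N}\Omega$.
The inequalities of Young and Gronwall then give
\begin{equation}\label{Lp}
\int\Phi(0)^p\,\br_N^0+\int_0^T\!\!\int\Phi^{p-2}|\nabla\Phi|^2\br_N\le e^{C_2N},
\end{equation}
with $C_2$ independent of $p$, $\eta$ and $N$.

\subsection{Conclusion of the proof}

The constant $c_0$ of Section \ref{s:weights} does not depend on $p$ or $\eta$.
Fix $p\ge p_0$ with $(p-2)c_0/2\ge C_2$, and then
$\eta=\min(e^{-\tau_*},\eta_0/p)$. If $N<N_0$, \eqref{Lp} already gives
$u_0(0)\le C$.

Let $N\ge N_0$ and $L=e^{c_0N/2}$. By \eqref{Lp},
\[
\int_0^T\!\!\int_{\{\Phi>L\}}|\nabla\Phi|^2\br_N\le L^{2-p}e^{C_2N}\le1 .
\]
Lemma \ref{grad} therefore gives
$\int_0^T\|\nabla\Phi\|^2_{L^2(\br_N)}\le Ce^{c_0N}$. On the other hand,
Proposition \ref{weighted} and Young's inequality yield
\[
-\frac{\ud}{\ud t}\big(\cE+u_0^2\big)\le
C\gamma^2u_0^2+Ce^{-c_0N}\|\nabla\Phi\|^2_{L^2(\br_N)} .
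\]
At time $T$ we have $\cE=0$ and $u_0=1$. Gronwall's lemma gives $u_0(0)\le C$.
\qed

\section{Proof of Theorem \ref{sharp}}\label{s:sharp}

The mechanism is shear dispersion. The $\dot H^{-1}$ norm of the velocity plays
the same role here as in the theory of effective diffusivity \cite{AM}.

Let $f$ be smooth for the moment. The coordinates $X_j''$ are independent
Brownian motions on $\Pi$ with uniform initial law. Put
\[
Z_j=X_1''-X_j'',\qquad Y_j=\int_0^tf(Z_j(s))\ud s,\qquad
\Theta_t=\frac{2\pi}N\sum_{j=2}^NY_j .
\]
The first coordinate $X_1'$ is the sum of $\Theta_t/2\pi$ and of an independent
Brownian motion with initial law $1+\frac12\cos2\pi x'$. Hence
\begin{equation}\label{char}
\E\big[e^{2\pi iX_1'(t)}\,\big|\,(X_j'')_j\big]=\tfrac14e^{-4\pi^2\sigma t}e^{i\Theta_t}.
\end{equation}

\subsection{The rate is attained}

Let $f(z)=\cos2\pi z$ and $g(x,y)=\sin(2\pi x')\cos2\pi(x''-y'')$. The function
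$g$ has zero mean against $\br$ in each variable. Write
$\Theta_t=\Theta'+2\pi Y_2/N$. Given the path of $X_1''$, the processes $Z_j$
are independent and uniformly distributed at each time. So
$\E[\sin\Theta'\cos2\pi Z_2(t)]=0$ and $\E\,\Theta'^2=O(1/N)$. A Taylor
expansion gives
\begin{align*}
\E[\sin\Theta_t\cos2\pi Z_2(t)]&=\frac{2\pi}N\E[Y_2\cos2\pi Z_2(t)]+O(N^{-2})\\
&=\frac\pi N\int_0^te^{-8\pi^2\sigma s}\ud s+O(N^{-2}).
\end{align*}
By \eqref{char}, $\int g\,\rho_{N,2}\ge c/N$ for large $N$.

Let $U=\frac1k\sum_{i\ne j\le k}g(x_i,x_j)$, so that
$\int U\rho_{N,k}\ge ck/N$ for $k\ge2$. We now use \cite[Theorem 4]{JW}. It
states in particular that
$\int\exp\big(\frac1k\sum_{i,j\le k}\tilde g(x_i,x_j)\big)\br^{\otimes k}\le4$
for every $k$, whenever $\tilde g$ has zero mean against $\br$ in each variable
and $\|\tilde g\|_{L^\infty}$ is below a universal constant. The diagonal terms
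are bounded, so $\int e^{s_0|U|}\br^{\otimes k}\le C$ for some $s_0>0$,
uniformly in $k$. As $U$ is centered,
$\log\int e^{sU}\br^{\otimes k}\le Cs^2$ for $0\le s\le s_0/2$. Then \eqref{DV}
gives $H(\rho_{N,k}\,|\,\br^{\otimes k})\ge csk/N-Cs^2$. Taking for $s$ a small
multiple of $k/N$ proves (i).

\subsection{Failure below $\dot H^{-1}$}

The distribution $f$ in (ii) is smooth away from $0$ and is not in
$H^{-1}(\Pi)$. The kernel $K^\eps$ is a shear kernel whose profile $f^\eps$ is a
mollification of $f$. Fix $N$ and $\mu=2/T$. The process $Z=(Z_2,\dots,Z_N)$ on
$\Pi^{N-1}$ has uniform initial law and generator
$\mathcal A=\sigma\sum_j\partial_j^2+\sigma(\sum_j\partial_j)^2$. By the
Feynman--Kac formula,
$u^\eps(z)=\int_0^\infty\mu e^{-\mu t}\,\E_ze^{i\Theta_t}\ud t$ solves
\[
\mu u^\eps-\mathcal Au^\eps-iV^\eps u^\eps=\mu,\qquad
V^\eps=\frac{2\pi}N\sum_jf^\eps(z_j),\qquad|u^\eps|\le1 .
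\]
Test against $\overline{u^\eps}$ and take real parts. Then test against
$\overline{u^\eps}\zeta$, with $\zeta$ real, and take imaginary parts. We find
\begin{equation}\label{res}
\mu\|u^\eps\|_{L^2}^2+\sigma\|\nabla u^\eps\|_{L^2}^2\le\mu\|u^\eps\|_{L^2},\qquad
\Big|\int V^\eps|u^\eps|^2\zeta\Big|\le C_N\|\zeta\|_{H^1}.
\end{equation}
Let $u$ be a weak $H^1$ limit of $u^\eps$ along a sequence $\eps\to0$.

We claim that the trace of $u$ on $\{z_2=0\}$ vanishes. Take a smooth function
$\zeta_1(z_3,\dots,z_N)\ge0$ supported where all its variables are nonzero, and
let $q^\eps(z_2)=\int|u^\eps|^2\zeta_1\ud z_3\cdots\ud z_N$. These functions are
bounded in $H^1(\Pi)$, so they converge uniformly to the function $q$ built in
the same way from $u$. For $j\ge3$, $f^\eps(z_j)$ stays bounded on the support
of $\zeta_1$. Taking $\zeta=\zeta_0(z_2)\zeta_1$ in \eqref{res} thus shows that
$f^\eps q^\eps$ is bounded in $H^{-1}(\Pi)$. Suppose that $q(0)>0$. For a cutoff
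$\chi$ near $0$, the functions $\chi/q^\eps$ are then bounded in the algebra
$H^1(\Pi)$. So $\chi f^\eps$ is bounded in $H^{-1}(\Pi)$, which is impossible.
Hence $q(0)=0$ for every $\zeta_1$, and the claim follows.

By symmetry $u\in H_0^1((0,1)^{N-1})$, so
$\|\nabla u\|_{L^2}^2\ge\pi^2(N-1)\|u\|_{L^2}^2$. The first inequality of
\eqref{res} now gives
\[
\limsup_{\eps\to0}\int_0^\infty\mu e^{-\mu t}\,\E\cos\Theta_t\ud t
\le\frac\mu{\mu+\sigma\pi^2(N-1)} .
\]
Since $2e^{-\mu T}<1/3$, for large $N$ we obtain
\[
\liminf_{\eps\to0}\int_0^T\mu e^{-\mu t}(1-\E\cos\Theta_t)\ud t\ge\frac12 .
\]
By \eqref{char},
$1-\E\cos\Theta_t=4e^{4\pi^2\sigma t}\int\cos(2\pi x')\,(\br-\rho^\eps_{N,1})$.
This expression is linear in $\rho_N^\eps$, so the lower bound passes to every
limit solution. This proves (ii). \qed

\section{Conclusion}

For divergence-free kernels and independent initial data, Theorems \ref{unif}
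and \ref{sharp} settle both the rate and, in the scale $\dot W^{-1,p}$, the
admissible singularity. The following cases are not covered by our results.

\begin{itemize}
\item \emph{Coulomb gradient flows.} The condition $\udiv K\in\dot H^{-1}$
excludes the 2d Keller--Segel kernel, for which quantitative convergence is
known from \cite{BJW}. Theorem \ref{sharp} does not say that this condition is
necessary, and the sharp rate there seems to require a new idea.

\item \emph{Correlated initial data.} Estimate \eqref{mainest} allows any
symmetric data, but measures them only through $\cH_N$. For small kernels,
\cite{Wa} propagates the bounds
$H(\rho_{N,k}^0\,|\,(\br^0)^{\otimes k})\le Ck^2/N^2$, $k\le N$. We do not prove
this for large kernels.

\item \emph{Other notions of solution.} Our estimates hold for all limit
solutions. We do not show that every entropy solution in the sense of \cite{JW}
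is of this form.

\item \emph{Vanishing diffusion and unbounded domains.} The argument uses the
dissipation and the lower bound on $\br$ in an essential way.
\end{itemize}

\end{document}
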